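\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Proj}[1]{\mathbb{P}^{#1}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieH}{\mathfrak{h}}
\newcommand{\Maps}{\mathcal{R}}
\DeclareMathOperator{\Ad}{Ad}

\title{Dropping holomorphic Cartan geometries along rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Biswas and McKay: a holomorphic Cartan
geometry on a tame compact complex manifold, for instance a compact K\"ahler
manifold, drops along a bundle of rational homogeneous varieties to a manifold
without rational curves.
The theorem can fail if the principal bundle of the geometry is disconnected,
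and the proof shows exactly when it does.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tameness}

By a \emph{rational curve} in a complex manifold \(M\) we mean a holomorphic map
\(\Proj{1}\to M\) which is not constant.
Its graph is a point of the \emph{Douady space}, which parameterizes the compact
complex subspaces of \(\Proj{1}\times M\).
Following Biswas and McKay \cite{BM16}, call \(M\) \emph{tame} when each such
graph belongs to a compact irreducible component of that space.
Compact K\"ahler manifolds are tame, and so are their smooth holomorphic images,
the \emph{Fujiki} manifolds \cite[\S1.2]{BM16}.
A \emph{rational homogeneous variety} is the quotient of a connected complex
semisimple Lie group by a parabolic subgroup.

\subsection{The main theorem}

Cartan geometries and dropping are recalled in
section~\ref{section:definitions}.
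Our aim is a simpler proof, completed on page~\pageref{section:main.proof}, of
the following result.

\begin{theorem}[Biswas and McKay {\cite[Theorem 2]{BM16}}]\label{theorem:main}
Let \(X=G/H\) be a complex homogeneous space and \(M\) a connected tame compact
complex manifold.
Let \(E\to M\) be a holomorphic \((X,G)\)-geometry, with \(E\) connected.
Then the maximal rationally connected fibration of \(M\) is a holomorphic fiber
bundle \(M\to M'\), and:
\begin{enumerate}
\item\label{item:base}
There are no rational curves in \(M'\).
\item\label{item:group}
The geometry drops along \(M\to M'\), with a uniquely determined structure group
\(H'\), \(H\subset H'\subset G\).
The fibers are copies of \(H'/H\), which is a rational homogeneous variety.
\item\label{item:model}
On each fiber the geometry restricts to the model geometry \(H'\to H'/H\).
\item\label{item:every}
The same map \(M\to M'\) satisfies \eqref{item:group} and \eqref{item:model} for
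every holomorphic Cartan geometry on \(M\) with connected total space, whatever
its model.
\item\label{item:kahler}
Each of the properties Fujiki, K\"ahler and projective passes from \(M\) to
\(M'\).
\item\label{item:factor}
Any drop \(M\to M''\) of the geometry to a manifold without rational curves is
uniquely a composition of drops \(M\to M'\to M''\).
\end{enumerate}
\end{theorem}

The proof starts from an ordinary differential equation, which shows that the
velocities of rational curves look the same in every frame.
These velocities generate a Lie algebra, and so a foliation of \(M\).
We show that the universal covering space of each leaf is compact, hence
homogeneous, and then that it is a rational homogeneous variety.
The action of \(H'\) on \(E\) can then be read off one leaf at a time.

\subsection{Two provisos}

The statement above contains two provisos which are not printed in
\cite[Theorem 2]{BM16}.
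It is false without either.

First, in \eqref{item:factor} we ask that \(M''\) have no rational curves, as do
the proof in \cite{BM16} and the restatement in \cite[Theorem 4]{McKayRigid}.
Otherwise \(M''=M=\Proj{1}\) is a counterexample.

Second, we take \(E\) connected, which is automatic if \(H\) is connected.
To see why, let \(G\) be the full biholomorphism group of
\(X=\Proj{1}\times\Proj{1}\).
Dividing \(\Proj{1}\times\mathbb{C}\subset X\) by a lattice \(\Lambda\) of
translations gives a flat \((X,G)\)-geometry on
\(M=\Proj{1}\times(\mathbb{C}/\Lambda)\).
The stabilizer \(H\) scales the two factors independently and also interchanges
them, so it preserves no line in \(\LieG/\LieH\).
Hence no subgroup \(H'\) has \(\dim H'/H=1\), and the geometry does not drop to
\(\mathbb{C}/\Lambda\).

This proviso excludes no manifold \(M\): a component of \(E\) is itself a Cartan
geometry on \(M\), whose structure group is an open subgroup of \(H\).
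Moreover, our proof applies to every disconnected \(E\) for which the conclusion
is true; see remark~\ref{remark:disconnected}.

\section{Definitions}\label{section:definitions}

All maps, bundles and forms are holomorphic, except for K\"ahler forms.

\subsection{Cartan geometries}

An \emph{\((X,G)\)-geometry} on \(M\), where \(X=G/H\), consists of a principal
right \(H\)-bundle \(\pi\colon E\to M\) and a 1-form \(\omega\) on \(E\) which
maps each tangent space isomorphically to \(\LieG\).
Writing \(\vec A=\omega^{-1}(A)\) for \(A\in\LieG\), we require that
\(r_h^*\omega=\Ad_h^{-1}\omega\) for \(h\in H\), and that \(\vec A\) generate the
action of \(\exp(tA)\) for \(A\in\LieH\).
Points of \(E\) are \emph{frames}.
The \emph{model geometry} is \(G\to X\) with \(\omega=g^{-1}dg\).

The form \(\omega\) identifies \(TM\) with \(E\times^H(\LieG/\LieH)\), and
extends to a connection on \(E\times^H G\) \cite{Sharpe}.
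The curvature \(\nabla\omega\) of this connection is a 2-form on \(M\) valued in
\(E\times^H\LieG\).
Pulled back to \(E\), it is
\begin{equation}\label{equation:curvature}
\nabla\omega(\vec A,\vec B)=[A,B]-\omega([\vec A,\vec B]).
\end{equation}

The geometry \emph{drops} along a map \(M\to M'\) if the \(H\)-action extends to
an action of a closed complex subgroup \(H'\subset G\) which makes \(E\to M'\),
with the same \(\omega\), a \((G/H',G)\)-geometry.
Then \(M=E/H\to M'=E/H'\) is a fiber bundle with fiber \(H'/H\).

\subsection{Development}

Take a simply connected complex manifold \(S\) with base point \(0\), and a map
\(f\colon S\to M\) with \(f^*\nabla\omega=0\).
This condition is vacuous when \(S\) is a curve.
The bundle \(f^*(E\times^H G)\) is flat, so it is \(S\times G\) with the trivial
connection.
Hence each frame \(e\) over \(f(0)\) determines a unique \(H\)-equivariant map
\[
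\delta\colon f^*E\to G
\quad\text{with}\quad
\delta^{-1}d\delta=\omega,\quad \delta(e)=1.
\]
It covers a map \(\phi\colon S\to X\), the \emph{development of \(f\) from
\(e\)}.
The isomorphism \(T_{f(0)}M\cong\LieG/\LieH\) given by \(e\) takes \(f'(0)\) to
\(\phi'(0)\).
Changing the base point or the frame changes \(\delta\) by a left translation.

\subsection{Rational homogeneous varieties}

We need four classical facts.
\begin{enumerate}
\item[(H1)]
Let \(Q\) be a connected closed complex subgroup of a connected complex Lie group
\(L\), with \(L/Q\) compact.
Then the normalizer \(P\) of \(Q\) contains the radical of \(L\), and \(L/P\) is
a rational homogeneous variety \cite{BorelRemmert,Tits}.
\item[(H2)]
A rational homogeneous variety is simply connected and rationally connected.
Its irreducible curves invariant under a given Borel subgroup, the
\emph{Schubert curves} \(\ell_1,\dots,\ell_b\), form a basis of its second
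integral homology.
For each \(i\), some morphism \(q_i\) to a projective space is nonconstant on
\(\ell_i\) and contracts the other Schubert curves \cite{BGG}.
\item[(H3)]
Every biholomorphism of a rational homogeneous variety has a fixed point.
This follows from the holomorphic Lefschetz formula \cite[Chapter 3]{GH}, since
\(H^q(\mathcal{O})=0\) for \(q>0\).
\item[(H4)]
Every fiber bundle over \(\Proj{1}\) with rational homogeneous fiber has a
section.
Indeed, as \(\Proj{1}\) is simply connected, the structure group reduces to the
identity component of the automorphism group of the fiber, which is semisimple.
By Grothendieck's theorem \cite[Th\'eor\`eme 1.1]{Grothendieck} it reduces
further to a maximal torus, and that torus fixes a point of the fiber.
\end{enumerate}

\section{Rolling rational curves}\label{section:rolling}

From now on \(E\to M\) is as in Theorem~\ref{theorem:main}.
Let \(\Maps\) be the space of all maps \(\Proj{1}\to M\), constants included,
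with the topology of uniform convergence.

\begin{lemma}\label{lemma:free}
For \(f\in\Maps\), the bundle \(f^*TM\) is spanned by global sections, and
\(\nabla\omega(f'(0),v)=0\) for all \(v\in T_{f(0)}M\).
\end{lemma}

\begin{proof}
Development trivializes \(f^*(E\times^H\LieG)\), and \(f^*TM\) is a quotient of
this bundle.
So \(v\) extends to a section \(s\) of \(f^*TM\).
Then \(\nabla\omega(df,s)\) is a 1-form on \(\Proj{1}\) valued in a trivial
bundle, and therefore vanishes.
\end{proof}

Taking graphs makes \(\Maps\) an open subset of the Douady space \cite{Douady}.
The graph of \(f\) has normal bundle \(f^*TM\), which is spanned and so has
\(H^1=0\).
By Kodaira's theorem \cite{Kodaira}, \(\Maps\) is therefore a manifold with
tangent spaces \(H^0(f^*TM)\).
In particular \(f\mapsto f(0)\) is a submersion \(\Maps\to M\), and each
connected component \(W\) of \(\Maps\) lies in just one irreducible component
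\(D\) of the Douady space.
Let \(Z\subset D\times\Proj{1}\times M\) be the universal family, with fibers
\(Z_d\subset\Proj{1}\times M\).
We use only the following about these spaces.
\begin{enumerate}
\item[(D1)]
\(D\) and \(Z\) are compact, and \(W\) is Zariski open in \(D\).
\item[(D2)]
Each \(Z_d\) is a compact curve.
If \(d_n\to d\), then \(Z_d\) is, as a set, the collection of limit points of
sequences \(z_n\in Z_{d_n}\).
\end{enumerate}
Compactness is the hypothesis of tameness; for the constant maps, \(W=D=M\).
The set \(D\setminus W\) is analytic, being the image of the analytic set on
which \(Z\to D\times\Proj{1}\) fails to be a local isomorphism.
Property (D2) holds because \(Z\to D\) is proper and flat, so open and of
constant fiber dimension \cite[Chapter 3]{Fischer}.

\begin{lemma}\label{lemma:rolling}
If \(\phi\colon\Proj{1}\to X\) is the development of an element of \(\Maps\) from
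some frame, then for every frame \(e\) it is the development of an element of
\(\Maps\) from \(e\).
\end{lemma}

\begin{proof}
Lift \(\phi\) locally to a curve \(g(t)\) in \(G\), and consider the ordinary
differential equation
\[
\omega(\dot u)=g^{-1}\dot g
\]
for a curve \(u(t)\) in \(E\).
Changing the lift to \(g(t)h(t)\) changes the solutions to \(u(t)h(t)\).
So these equations define a foliation by curves of the bundle
\((\phi^*G\times E)/H\to\Proj{1}\), transverse to its fibers.
Taking \(g(0)=1\) identifies the fiber over \(0\) with \(E\).
The rule \(\delta(u(t))=g(t)\) shows that the solutions with \(u(0)=e\), over a
disk about \(0\) or over all of \(\Proj{1}\), correspond to the maps
\(f=\pi\circ u\) whose development from \(e\) is \(\phi\).

Thus each frame \(e\) determines a germ \(f_e\) at \(0\) of such a map.
Let \(U\subset E\) be the set of frames for which \(f_e\) extends to \(\Proj{1}\).
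It is not empty.
If \(e\in U\), the development of the extension agrees with \(\phi\) near \(0\),
hence everywhere.
So it suffices to prove that \(U=E\).

For \(e\in U\), the leaf through \(e\) is a section, and so is compact and simply
connected.
By Reeb stability \cite[Chapter IV]{CLN}, such a leaf has a neighborhood on which
the foliation is a product.
The nearby leaves are then compact, so they are covering spaces of \(\Proj{1}\),
so they are sections.
Hence \(U\) is open and \(e\mapsto f_e\) is a continuous map \(U\to\Maps\).

Let \(U_0\) be a component of \(U\), and suppose that \(e_n\in U_0\) converge to
\(e\in E\).
The maps \(f_{e_n}\) lie in a single component \(W\), so we may assume that their
graphs converge to some \(d\in D\).
By continuous dependence on initial conditions, \(f_{e_n}\to f_e\) uniformly on a
disk \(\Delta\) about \(0\).
By (D2), the part of \(Z_d\) above \(\Delta\) is exactly the graph of \(f_e\).
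The irreducible component of \(Z_d\) containing this graph therefore has degree
one over \(\Proj{1}\), and is the graph of an extension of \(f_e\).
So \(e\in U\), whence \(e\in U_0\).
Being open and closed, \(U_0\) is all of \(E\).
\end{proof}

\section{The foliation}\label{section:foliation}

For a frame \(e\), let
\[
C_e=\{A\in\LieG : \pi_*\vec A(e)=f'(0)
\text{ for some \(f\in\Maps\) with \(f(0)=\pi(e)\)}\}.
\]
This is the preimage in \(\LieG\) of the set of velocities
\(\phi'(0)\in\LieG/\LieH\) of developments from \(e\).
By Lemma~\ref{lemma:rolling}, it is a set \(C\) independent of \(e\).
It contains \(\LieH\), and it is \(H\)-invariant because
\(C_{eh}=\Ad_h^{-1}C_e\).
Let \(\LieH'\subset\LieG\) be the complex Lie subalgebra generated by \(C\).

\begin{lemma}\label{lemma:bracket}
If \(A\in\LieH'\), then \([\vec A,\vec B]=\overrightarrow{[A,B]}\) for all
\(B\in\LieG\).
\end{lemma}

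\begin{proof}
The elements \(A\) with this property form a subalgebra, by the Jacobi identity.
They include \(C\), by Lemma~\ref{lemma:free} and
equation~\eqref{equation:curvature}.
\end{proof}

So the distribution \(\omega^{-1}(\LieH')\) on \(E\) is integrable.
It is \(H\)-invariant and contains the vertical directions, so it is the preimage
of a foliation of \(M\), without singularities.
Henceforth \emph{leaf} means a leaf of this foliation.
By \eqref{equation:curvature}, the curvature vanishes on the leaves.
Since any point of \(\Proj{1}\) can be moved to \(0\), every rational curve is
everywhere tangent to the foliation, and so lies in a leaf.

\section{The leaves are compact}\label{section:compact}

Let \(j\colon Y\to M\) be the universal covering of a leaf.
Pick \(y_0\in Y\) and let \(m_0=j(y_0)\).
A \emph{chain} of length \(k\) is a sequence \((f_1,t_1,\dots,f_k,t_k)\), with
\(f_i\in\Maps\) and \(t_i\in\Proj{1}\), such that
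\[
f_1(0)=m_0,\qquad f_{i+1}(0)=f_i(t_i).
\]
Write \(\Maps_k\) for the space of these chains, so that
\(\Maps_{k+1}=(\Maps_k\times_M\Maps)\times\Proj{1}\).
As \(\Maps\to M\) is a submersion, each \(\Maps_k\) is a manifold and
\(\Maps_k\times_M\Maps\to\Maps_k\) is a submersion.
A chain lies in our leaf and lifts, one curve at a time, to a chain in \(Y\)
starting at \(y_0\).
The lift of its end point \(f_k(t_k)\) defines a holomorphic map
\(\varepsilon\colon\Maps_k\to Y\).

\begin{lemma}\label{lemma:open}
The map \(\varepsilon\) is a submersion at some chain \(c\).
\end{lemma}

\begin{proof}
Among chains of all lengths, choose \(c\in\Maps_k\) at which \(\varepsilon\) has
the greatest rank.
The rank is constant near \(c\), so \(\varepsilon\) maps a small neighborhood of
\(c\) submersively onto a submanifold \(V\subset Y\), which we identify with its
image in \(M\).

Take \(c'\) in this neighborhood and any \(f\in\Maps\) with
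\(f(0)=\varepsilon(c')\).
Consider the differential of \(\varepsilon\) at the longer chain \((c',f,0)\).
Its image contains \(T_{f(0)}V\), as we see by holding \(t_{k+1}=0\), and it
contains \(f'(0)\), as we see by varying \(t_{k+1}\).
By maximality of the rank, \(f'(0)\) is tangent to \(V\).
Therefore the vector fields \(\vec A\) with \(A\in C\) are tangent to
\(\pi^{-1}V\).
So are their iterated brackets, which by Lemma~\ref{lemma:bracket} span
\(\omega^{-1}(\LieH')\).
Hence \(V\) is open in \(Y\).
\end{proof}

\begin{proposition}\label{proposition:compact}
The manifold \(Y\) is compact.
\end{proposition}

\begin{proof}
Write the chain of Lemma~\ref{lemma:open} as \(c=(f_1,t_1,\dots,f_k,t_k)\).
Let \(W_i\subset D_i\) be the components containing \(f_i\), with universal
families \(Z_i\).
The set
\[
\bigl\{(d_i,s_i,m_i)_{i=1}^k\in Z_1\times\dots\times Z_k :
(d_i,0,m_{i-1})\in Z_i\text{ for all \(i\)}\bigr\}
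\]
is compact and analytic.
Its Zariski open subset on which all \(d_i\in W_i\) is a neighborhood of \(c\) in
\(\Maps_k\).
Let \(N\) be the normalization of its irreducible component through \(c\).
Then \(\varepsilon\) is defined on a dense Zariski open set \(N^\circ\subset N\),
and \(j\circ\varepsilon\) extends to \(N\) as the map \(m_k\).

We claim that \(\varepsilon\) itself extends.
Given \(p\in N\), take a foliation chart \(O\) about \(m_k(p)\), and a connected
neighborhood \(U\) of \(p\) with \(m_k(U)\subset O\).
Since \(N\) is normal, \(U\cap N^\circ\) is connected.
So \(\varepsilon\) maps it into one component of \(j^{-1}O\), and \(j\) maps that
component biholomorphically onto a plaque of \(O\).
The plaque is closed in \(O\), so it contains \(m_k(U)\).
Thus \(j^{-1}\circ m_k\) extends \(\varepsilon\) to \(U\).
These extensions agree on overlaps, by density, which proves the claim.

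By Remmert's proper mapping theorem, \(\varepsilon(N)\) is a compact analytic
subset of the connected manifold \(Y\).
It has interior points, so it is \(Y\).
\end{proof}

\section{The leaves are rational homogeneous varieties}\label{section:flag}

Let \(H'_0\subset G\) be the connected immersed subgroup with Lie algebra
\(\LieH'\).
It is normalized by \(H\), so \(H'=H'_0H\) is an immersed complex Lie subgroup
with Lie algebra \(\LieH'\), and \(H'/H\) is connected.

Develop \(j\colon Y\to M\) from a frame \(e\) over \(m_0\), to get
\(\delta\colon j^*E\to G\).
The form \(\delta^{-1}d\delta=\omega\) identifies each tangent space of \(j^*E\)
with \(\LieH'\).
Every component of \(j^*E\) meets the fiber \(eH\), which \(\delta\) maps to
\(H\).
So \(\delta\) is a local biholomorphism to \(H'\), and the development is a local
biholomorphism \(Y\to H'/H\).
As \(Y\) is compact, this is a covering map.
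Hence the universal covering group \(L\) of \(H'_0\) acts transitively on \(Y\).
Write \(Y=L/Q\); the group \(Q\) is connected because \(Y\) is simply connected.

\begin{proposition}\label{proposition:flag}
The manifold \(Y\) is a rational homogeneous variety.
\end{proposition}

If \(M\) is K\"ahler then so is \(Y\), and this is the theorem of Borel and
Remmert \cite{BorelRemmert}.
In general we use tameness once more.

\begin{proof}
Let \(\tau\colon Y\to L/P\) be the fibration given by (H1).
Its fiber \(P/Q\) is a compact complex Lie group, connected because \(L/P\) is
simply connected, and so is a torus.
The homotopy sequence and the Hurewicz theorem give an exact sequence
\[
H_2(Y)\xrightarrow{\ \tau_*\ }H_2(L/P)\longrightarrow\pi_1(P/Q)
\longrightarrow 0.
\]
Fix a Borel subgroup \(B\) of the semisimple quotient of \(L\).
It suffices to show that each Schubert curve \(\ell_i\subset L/P\) is the image
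of a compact irreducible curve in \(Y\).
For then \(\pi_1(P/Q)\) is finite by (H2), so the torus is a point and \(Y=L/P\).

Chains reach an open subset of \(Y\), so the nonconstant map \(q_i\circ\tau\) is
nonconstant on some rational curve \(f\colon\Proj{1}\to Y\).
Hence \(\ell_i\) has nonzero coefficient in the homology class of the cycle
\((\tau\circ f)_*\Proj{1}\).
By Borel's fixed point theorem, the closure of the \(B\)-orbit of this cycle in
the Chow variety contains a \(B\)-invariant cycle.
That cycle is a sum of Schubert curves and has the same homology class, so it
contains \(\ell_i\).
Thus there are \(g_n\in L\) such that every point of \(\ell_i\) is a limit of
points \(\tau(y_n)\) with \(y_n\in g_nf(\Proj{1})\).

Since \(L\) is connected, the rational curves \(j\circ g_n\circ f\) lie in a
single component \(W\) of \(\Maps\).
We may assume that their graphs converge to some \(d\in D\).
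Project \(Z_d\) to \(M\), and let \(\Sigma\subset Y\) be the preimage of the
result under the immersion \(j\).
This is a compact analytic set of dimension at most one.
Each sequence \(y_n\) as above has a limit point in \(Y\), which lies in
\(\Sigma\) by (D2).
So \(\ell_i\subset\tau(\Sigma)\), and some irreducible component of \(\Sigma\)
maps onto \(\ell_i\).
\end{proof}

\section{Enlarging the structure group}\label{section:drop}

\begin{proposition}\label{proposition:drop}
The subgroup \(H'\subset G\) is closed, and \(H'/H\) is a rational homogeneous
variety.
The geometry drops, with structure group \(H'\), along a map \(M\to M'\) whose
fibers are the leaves.
On each leaf it restricts to the model geometry \(H'\to H'/H\).
\end{proposition}

\begin{proof}
By (H3), no nontrivial group of biholomorphisms acts freely on \(Y\).
So both of our covering maps, from \(Y\) to the leaf and from \(Y\) to \(H'/H\),
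are biholomorphisms.
In particular \(H'/H\) is compact, hence embedded in \(G/H\), and its preimage
\(H'\) is a closed complex subgroup of \(G\).

For any frame \(e\), let \(E(e)\subset E\) be the preimage of the leaf through
\(\pi(e)\).
We now know that development is an \(H\)-equivariant biholomorphism
\[
\delta_e\colon E(e)\to H',\qquad
\delta_e^{-1}d\delta_e=\omega,\qquad \delta_e(e)=1.
\]
This identifies the geometry on the leaf with the model.
For \(g\in H'\), define \(eg\) to be the point of \(E(e)\) with
\(\delta_e(eg)=g\).
By uniqueness of development, \(\delta_{eg}=g^{-1}\delta_e\), and so
\((eg)g'=e(gg')\).
We obtain a free right action of \(H'\) on \(E\), extending that of \(H\), whose
orbits are the sets \(E(e)\).

For \(A\in\LieH'\), the point \(e\exp A\) is the time one flow of \(\vec A\) from
\(e\), and so depends holomorphically on \((e,A)\).
By Lemma~\ref{lemma:bracket}, \(\mathcal{L}_{\vec A}\,\omega=-[A,\omega]\).
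Since \(H\) and \(\exp\LieH'\) generate \(H'\), the action is holomorphic and
\(r_g^*\omega=\Ad_g^{-1}\omega\) for all \(g\in H'\).

To see that the action is proper, write \(H'=KH\) with \(K\) a compact set.
Suppose that \(e_n\) and \(e_nk_nh_n\) converge, where \(k_n\in K\) and
\(h_n\in H\).
Along a subsequence \(k_n\) converges, and so does \(e_nk_n\).
As \(H\) acts properly, \(h_n\) converges along a further subsequence.

The action being free and proper, \(E\to M'=E/H'\) is a holomorphic principal
\(H'\)-bundle over a complex manifold, and \(\omega\) makes it a
\((G/H',G)\)-geometry.
\end{proof}

\section{Proof of the main theorem}\label{section:main.proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take the bundle \(M\to M'\) of Proposition~\ref{proposition:drop}.
Its fibers are rationally connected, and every rational curve of \(M\) lies in
one of them.
So it is the maximal rationally connected fibration, and two points lie in the
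same fiber just when a chain of rational curves joins them.
This description does not involve the geometry.
We have therefore proved \eqref{item:group}, \eqref{item:model} and
\eqref{item:every}, apart from the uniqueness of \(H'\).

By (H4), any map \(\Proj{1}\to M'\) lifts to \(M\).
The lift lies in a fiber, so the map is constant.
This proves \eqref{item:base}.

Suppose that the geometry drops along \(M\to M''=E/H''\), and that \(M''\) has no
rational curves.
Then \(M\to M''\) is constant on the leaves, so \(\LieH'\subset\LieH''\).
Since \(H\) and \(\exp\LieH'\) generate \(H'\), we have \(H'\subset H''\).
The two actions of \(H'\) on \(E\) agree, because in both of them \(\exp A\) acts
by the flow of \(\vec A\).
Hence \(M'=E/H'\to E/H''\) is a drop, and it is the only map through which
\(M\to M''\) can factor, as \(M\to M'\) is onto.
This proves \eqref{item:factor}.
If \(M\to M''\) is the map \(M\to M'\) itself, then \(H''/H'\) is a point, so
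\(H'\) is unique.

Finally we prove \eqref{item:kahler}.
If \(M\) is the image of a compact K\"ahler manifold, so is \(M'\).
If \(\kappa\) is a K\"ahler form on \(M\), and the fibers have dimension \(s\),
let \(\kappa'\) be the fiber integral of \(\kappa^{s+1}\), a closed real
\((1,1)\)-form on \(M'\).
Lifting a nonzero vector \(v\in TM'\) to a field \(\tilde v\) orthogonal to the
fiber, we find
\[
\kappa'(v,Jv)=(s+1)\int_{\text{fiber}}\kappa(\tilde v,J\tilde v)\,\kappa^s>0,
\]
so \(\kappa'\) is K\"ahler.
If \(M\) is projective, choose \(\kappa\) with integral class.
Then \(\kappa'\) has integral class, and Kodaira's embedding theorem applies.
\end{proof}

\begin{remark}\label{remark:disconnected}
Suppose that \(E\) is disconnected.
Lemma~\ref{lemma:rolling} shows that \(C_e\) is constant on each component of
\(E\), as is the Lie algebra \(\LieH'_e\) which it generates.
If \(\LieH'_e\) is the same for all \(e\), or equivalently is \(H\)-invariant,
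then sections~\ref{section:foliation}--\ref{section:main.proof} apply unchanged,
reading \(C\) on each component separately.
Conversely, the theorem applied to a component shows that \(\LieH'_e\) consists
of those \(A\) for which \(\vec A(e)\) is tangent to the fiber of \(E\to M'\).
So if the geometry drops along \(M\to M'\), then \(\LieH'_e\) is the Lie algebra
of the new structure group, and is the same for all \(e\).
\end{remark}

\section{Relation to the literature}

The only earlier proof of Theorem~\ref{theorem:main} that we know is that of
Biswas and McKay \cite{BM16}; their later paper \cite{BM24} quotes the result.
They had treated rationally connected \(M\) in \cite{BM10}.
In \cite{BM16} they define \(H'\) as a set, by developing trees of rational
curves.
They show by grafting and smoothing trees that it is a group, and then that it is
a complex Lie group and is independent of the frame.
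They identify the fibers using Campana's theorems on the fundamental group and
cohomology of rationally connected manifolds \cite{Campana91}.
Here \(H'\) is obtained by exponentiating a Lie algebra, and no tree is smoothed
or developed.
Propositions~\ref{proposition:compact} and~\ref{proposition:flag} remove the need
for Campana's theorems.
Covariant derivatives of curvature, the descent of tameness to \(M'\), and the
induction on dimension also disappear.
The tools we add are Reeb stability for a sphere, Schubert curves, and the fixed
point theorems of Borel and Lefschetz.

Several steps are taken from \cite{BM16}: the use of development to see that
\(f^*TM\) is spanned, the argument for (H4), and the proof of
\eqref{item:kahler}.
The principle that tameness lets one carry rational curves back from the model is
also theirs \cite[Proposition 3]{BM16}.
Lemma~\ref{lemma:rolling} is a form of it in which the development is held fixed,
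and this is what allows us to ignore the extra components of a limit curve.
The vanishing of curvature in Lemma~\ref{lemma:free} appears in \cite{BM16} and
goes back to Hwang and Mok \cite{HwangMok}.
\v{C}ap \cite{Cap} showed that a curvature condition like that of
Lemma~\ref{lemma:bracket} governs dropping locally.
For rolling curves between Cartan geometries, see \cite{McKayIntro}.

Choosing chains which sweep out as much as possible is a standard device; see
Campana \cite{Campana81} and Koll\'ar \cite[IV.4.13]{Kollar}.
It is used in \cite{BM16} too.
The bracket argument in Lemma~\ref{lemma:open} is the usual one for the
Chow--Rashevskii theorem, and degenerating cycles under a Borel subgroup is an
idea of Hirschowitz \cite{Hirschowitz}.
On compact K\"ahler manifolds there are related stability theorems for foliations
with a rational leaf \cite[Proposition 4.3]{Brunella} or a rationally connected
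leaf \cite[Corollary 2.11]{Horing}.
A long recent preprint of Jiang and Li \cite{JiangLi} asserts that a rationally
connected smooth projective variety is homogeneous as soon as its tangent bundle
is spanned along every rational curve.
We use none of these last three results.

\begin{thebibliography}{99}

\bibitem{BGG}
I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand,
\emph{Schubert cells and cohomology of the spaces \(G/P\)},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BM10}
I. Biswas and B. McKay,
\emph{Holomorphic Cartan geometries, Calabi--Yau manifolds and rational curves},
Differential Geom. Appl. \textbf{28} (2010), 102--106; arXiv:1009.5801.

\bibitem{BM16}
I. Biswas and B. McKay,
\emph{Holomorphic Cartan geometries and rational curves},
Complex Manifolds \textbf{3} (2016), 145--168; arXiv:1005.1472.

\bibitem{BM24}
I. Biswas and B. McKay,
\emph{Locally homogeneous holomorphic geometric structures on projective
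varieties}, SIGMA \textbf{20} (2024), Paper 030; arXiv:2302.13649.

\bibitem{BorelRemmert}
A. Borel and R. Remmert,
\emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten},
Math. Ann. \textbf{145} (1961/62), 429--439.

\bibitem{Brunella}
M. Brunella, \emph{Uniformisation of foliations by curves}, arXiv:0802.4432.

\bibitem{CLN}
C. Camacho and A. Lins Neto, \emph{Geometric theory of foliations},
Birkh\"auser, 1985.

\bibitem{Campana81}
F. Campana,
\emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien
compact}, Invent. Math. \textbf{63} (1981), 187--223.

\bibitem{Campana91}
F. Campana, \emph{On twistor spaces of the class \(\mathcal{C}\)},
J. Differential Geom. \textbf{33} (1991), 541--549.

\bibitem{Cap}
A. \v{C}ap,
\emph{Correspondence spaces and twistor spaces for parabolic geometries},
J. Reine Angew. Math. \textbf{582} (2005), 143--172.

\bibitem{Douady}
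A. Douady,
\emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un
espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), 1--95.

\bibitem{Fischer}
G. Fischer, \emph{Complex analytic geometry},
Lecture Notes in Math. 538, Springer, 1976.

\bibitem{GH}
P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Grothendieck}
A. Grothendieck,
\emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann},
Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem{Hirschowitz}
A. Hirschowitz, \emph{Le groupe de Chow \'equivariant},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 87--89.

\bibitem{Horing}
A. H\"oring, \emph{Uniruled varieties with split tangent bundle},
Math. Z. \textbf{256} (2007), 465--479.

\bibitem{HwangMok}
J.-M. Hwang and N. Mok,
\emph{Uniruled projective manifolds with irreducible reductive \(G\)-structures},
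J. Reine Angew. Math. \textbf{490} (1997), 55--64.

\bibitem{JiangLi}
T. Jiang and J. Li, \emph{Homogeneity of convex rationally connected varieties},
arXiv:2612.40929.

\bibitem{Kodaira}
K. Kodaira,
\emph{A theorem of completeness of characteristic systems for analytic families
of compact submanifolds of complex manifolds},
Ann. of Math. (2) \textbf{75} (1962), 146--162.

\bibitem{Kollar}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{McKayRigid}
B. McKay, \emph{Rigid geometry on projective varieties}, arXiv:math/0603276.

\bibitem{McKayIntro}
B. McKay, \emph{Introduction to Cartan geometries}, arXiv:2302.14457.

\bibitem{Sharpe}
R.~W. Sharpe,
\emph{Differential geometry: Cartan's generalization of Klein's Erlangen
program}, Springer, 1997.

\bibitem{Tits}
J. Tits, \emph{Espaces homog\`enes complexes compacts},
Comment. Math. Helv. \textbf{37} (1962/63), 111--120.

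\end{thebibliography}
\end{document}
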